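\documentclass[11pt]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\setlist[enumerate]{label={\normalfont(\roman*)},nosep}

\newcommand{\SH}{\mathcal{SH}}
\newcommand{\BGL}{\mathrm{BGL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\iHom}{\underline{\mathrm{Hom}}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
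\DeclareMathOperator{\Spec}{Spec}

\begin{document}
\title{The Motivic Snaith Decomposition by Excision}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent\textsc{Abstract}\quad
We give a short proof of Kleen's theorem that the rank filtration of $\BGL_m$ splits $\PP^1$-stably over every scheme. The main step is an excision property of the Becker--Gottlieb transfer, which we deduce from the identity $\Tr(ab)=\Tr(ba)$. The proof does not use additivity of traces, Atiyah duality, or motivic spectra over ind-schemes.
\end{abstract}

{\footnotesize\tableofcontents}

\section{Introduction}

A theorem of Snaith \cite{Sna} says that $\BGL_m(\CC)$ is stably the wedge of the quotients $\BGL_r(\CC)/\BGL_{r-1}(\CC)$. Mitchell and Priddy \cite{MP} derived it from a double coset formula for the transfers of the subgroups $\GL_r\times\GL_{m-r}\subset\GL_m$; in the complex case this idea is attributed to Richter. The pattern of the argument goes back to Dold's work on symmetric groups \cite{Dol}, and Schwede \cite{Sch20} has carried it over to global equivariant homotopy theory.

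This paper gives an elementary proof of the motivic version, which is due to Kleen \cite[Theorem~1.1]{Kle}. Let $Q_r=\BGL_r/\BGL_{r-1}$, where $Q_0=\BGL_{0,+}$ is the sphere spectrum.\footnote{The summand $Q_0$ is omitted from the statement in \cite{Kle}, but appears in the proof there.}

\begin{theorem}\label{thm:main}
Let $S$ be any scheme. There are equivalences
\[
\Theta_m\colon\BGL_{m,+}\longrightarrow\bigvee_{r=0}^m Q_r\qquad(m\ge0)
\]
in $\SH(S)$ under which $i_m\colon\BGL_{m-1,+}\to\BGL_{m,+}$ becomes the inclusion of the summands with $r<m$, and the quotient map $q_m\colon\BGL_{m,+}\to Q_m$ becomes the projection to the last summand.
\end{theorem}

Kleen's proof rests on three pieces of theory. Motivic Atiyah duality shows that the transfers exist, an extension of $\SH$ to ind-schemes defines them over $\BGL_m$, and May's additivity theorem \cite{May} gives a three-term formula for their restriction to $\BGL_{m-1}$. The other motivic proof known to us, by Joshua and Pelaez \cite{JP}, works over a field and uses a double coset formula, again obtained from additivity.

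We keep the transfers and the induction of Mitchell and Priddy, as well as Kleen's open cover of the Grassmannian, but we need none of the three pieces of theory. The main point is that two of the three terms in the restriction formula are computed only to be discarded. The identity that remains is an excision statement, and it follows directly from the cyclic invariance of the trace. In addition, Schubert cells take the place of Atiyah duality, and a compactness argument lets us work on finite Grassmannians. Homotopy purity and the exceptional functors do not enter.

\paragraph*{Overview}
Section~\ref{sec:transfer} proves excision for the transfer. In Section~\ref{sec:grass} we attach to a vector bundle $E$ on $X$ classes $c_r(E)\colon X_+\to Q_r$, by transfer from the Grassmann bundle of $r$-planes in $E$. Excision gives $c_r(E\oplus\OO)=c_r(E)$. In Section~\ref{sec:proof} we show that these classes, for the tautological bundles, split the filtration.

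\paragraph*{Notation}
Smooth morphisms are of finite presentation. We write $\SH(X)$ for the stable motivic homotopy category of $X$, and $[-,-]$ for homotopy classes of maps. A pointed Nisnevich sheaf on smooth $X$-schemes, such as $Y_+$ or a quotient $Y/U$ by an open subscheme, is denoted by the same symbol as its $\PP^1$-suspension spectrum. We use the following foundational facts, for which see \cite{MV} and \cite[\S2 and Appendix~C]{Hoy}.
\begin{enumerate}[label={\normalfont(F\arabic*)}]
\item\label{F1} $\SH(X)$ is stable and closed symmetric monoidal. Passing to suspension spectra preserves smash products, turns $U_+\to Y_+\to Y/U$ into a cofiber sequence, and turns zero sections of vector bundles into equivalences. The spheres $\Aff^c/(\Aff^c\smallsetminus0)\simeq(\PP^1)^{\wedge c}$ are invertible.
\item\label{F2} A morphism $f\colon X'\to X$ induces a symmetric monoidal, colimit-preserving functor $f^*\colon\SH(X)\to\SH(X')$ extending base change of smooth schemes. If $f$ is smooth, then $f^*$ preserves internal Homs, and it has a left adjoint $f_\#$ extending the forgetful functor on smooth schemes. Equivalences can be detected on a Zariski cover of $X$.
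\item\label{F3} $\SH(\ZZ)$ is compactly generated.
\item\label{F4} A rank $n$ vector bundle $E$ on a smooth $\ZZ$-scheme $X$ has a classifying map $[E]\colon X_+\to\BGL_{n,+}$, compatible with pullback, and $i_{n+1}\circ[E]=[E\oplus\OO]$. The tautological bundles $\gamma_{n,N}\subset\OO^N$ on the Grassmannians $\Gr_n(N)$ exhibit $\BGL_{n,+}$ as $\operatorname{hocolim}_N\Gr_n(N)_+$ \cite[\S4, Proposition~3.7]{MV}.
\end{enumerate}
The theorem will be obtained by base change from $\Spec\ZZ$. Until that final step, all schemes are smooth over $\ZZ$.

\section{Excision for Becker--Gottlieb Transfers}\label{sec:transfer}

Dold and Puppe \cite{DP} described the transfer of Becker and Gottlieb \cite{BG} as a trace in a symmetric monoidal category. This description is used motivically in \cite{Hoy,Lev}. We only need its effect on cohomology, and everything in this section takes place in homotopy categories.

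\begin{definition}
Let $A$ be a strongly dualizable object of a symmetric monoidal category, with coevaluation $\coev_A\colon\one\to A^\vee\wedge A$ and evaluation $\ev_A\colon A^\vee\wedge A\to\one$. The \emph{trace} of a map $\delta\colon A\to A\wedge M$ is
\[
\Tr(\delta)\colon\one\xrightarrow{\coev_A}A^\vee\wedge A\xrightarrow{\id\wedge\delta}A^\vee\wedge A\wedge M\xrightarrow{\ev_A\wedge\id}M.
\]
\end{definition}

Fix $M\in\SH(\ZZ)$ and put $M^0(Y)=[Y_+,M]$. If $Y$ is smooth over $X$ and $p\colon X\to\Spec\ZZ$ is the structure map, the adjunction $p_\#\dashv p^*$ identifies a class $u\in M^0(Y)$ with a map $\tilde u\colon Y_+\to p^*M$ in $\SH(X)$.

\begin{definition}
A smooth $X$-scheme $Y$ is \emph{dualizable over $X$} if $Y_+$ is strongly dualizable in $\SH(X)$. In that case the \emph{transfer} $\tr_Y^X\colon M^0(Y)\to M^0(X)=[\one,p^*M]$ is defined by
\[
\tr_Y^X(u)=\Tr\bigl(Y_+\xrightarrow{\Delta_Y}Y_+\wedge Y_+\xrightarrow{\id\wedge\tilde u}Y_+\wedge p^*M\bigr),
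\]
where the diagonal and the trace are formed over $X$.
\end{definition}

\begin{proposition}\label{prop:transfer}
Let $Y$ be dualizable over $X$ and let $u\in M^0(Y)$.
\begin{enumerate}
\item \emph{Normalization.} If $Y=X$, then $\tr_Y^X(u)=u$.
\item \emph{Base change.} For any morphism $f\colon X'\to X$, the scheme $Y'=Y\times_XX'$ is dualizable over $X'$, and $\tr_Y^X(u)|_{X'}=\tr_{Y'}^{X'}(u|_{Y'})$.
\item \emph{Excision.} Let $Y=U\cup V$ be an open cover with $u|_U=0$. Let $Z$ be dualizable over $X$, and let $s\colon Z\to V$ be an $X$-morphism which is an equivalence in $\SH(X)$. Then $\tr_Y^X(u)=\tr_Z^X(u|_Z)$.
\end{enumerate}
\end{proposition}

Part (iii) will follow from the cyclic invariance of the trace. This is well known, see for instance \cite{PS}, and we recall the proof.

\begin{lemma}\label{lem:cyclic}
Let $A$ and $B$ be strongly dualizable. For all maps $a\colon A\to B$ and $b\colon B\to A\wedge M$ we have $\Tr(b\circ a)=\Tr((a\wedge\id)\circ b)$.
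\end{lemma}

\begin{proof}
The dual map $a^\vee\colon B^\vee\to A^\vee$ satisfies $(\id\wedge a)\,\coev_A=(a^\vee\wedge\id)\,\coev_B$ and $\ev_A\,(a^\vee\wedge\id)=\ev_B\,(\id\wedge a)$. By the first identity the left-hand trace equals
\[
\one\xrightarrow{\coev_B}B^\vee\wedge B\xrightarrow{a^\vee\wedge b}A^\vee\wedge A\wedge M\xrightarrow{\ev_A\wedge\id}M,
\]
and by the second so does the right-hand trace.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:transfer}]
Part (i) holds because $X_+$ is the unit of $\SH(X)$.

For (ii), note that $\tilde u$ is the graph $Y_+\to(Y\times_\ZZ X)_+$ followed by $p^*u$. Hence $f^*\tilde u$ is the map corresponding to $u|_{Y'}$. The same holds with $X$ in place of $Y$. The claim follows because the symmetric monoidal functor $f^*$ preserves duals and traces and takes $\Delta_Y$ to $\Delta_{Y'}$.

For (iii), let $j\colon V_+\to Y_+$ be the inclusion and $q\colon Y_+\to Y/U$ the quotient map. Define a map of pointed sheaves of sets on smooth $X$-schemes by
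\[
d\colon Y_+\longrightarrow V_+\wedge(Y/U),\qquad
d(y)=\begin{cases}y\wedge q(y)&\text{on }V,\\ *&\text{on }U.\end{cases}
\]
The two formulas agree on $U\cap V$, so they glue. We have equalities of maps of sheaves
\begin{equation}\label{eq:d}
d\circ j=(\id\wedge qj)\circ\Delta_V,\qquad (j\wedge\id)\circ d=(\id\wedge q)\circ\Delta_Y.
\end{equation}
The first is the definition of $d$ on $V$. In the second, both sides are $y\mapsto y\wedge q(y)$ on $V$ and both are constant at the base point on $U$.

Now pass to $\SH(X)$. Since $u|_U=0$, we can choose $v\colon Y/U\to p^*M$ with $vq=\tilde u$. Put
\[
a=js\colon Z_+\to Y_+,\qquad b=(s^{-1}\wedge v)\circ d\colon Y_+\to Z_+\wedge p^*M.
\]
By \eqref{eq:d} and the identity $\Delta_Vs=(s\wedge s)\Delta_Z$,
\[
b\circ a=(\id\wedge\tilde ua)\circ\Delta_Z,\qquad (a\wedge\id)\circ b=(\id\wedge\tilde u)\circ\Delta_Y.
\]
The traces of these maps are $\tr_Z^X(u|_Z)$ and $\tr_Y^X(u)$. They are equal by Lemma~\ref{lem:cyclic}.
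\end{proof}

To recognize dualizable schemes we use two formal facts. For the second, compare \cite[Proposition~1.2]{Lev}.

\begin{lemma}\label{lem:dual}
Strongly dualizable objects of $\SH(X)$ are closed under extensions, and strong dualizability can be checked on a Zariski cover of $X$.
\end{lemma}

\begin{proof}
An object $A$ is strongly dualizable if and only if the canonical map $\iHom(A,\one)\wedge B\to\iHom(A,B)$ is an equivalence for all $B$. This is a natural transformation between exact functors of $A$, and by \ref{F2} it is compatible with restriction to open subschemes.
\end{proof}

\section{Transfers of Grassmann Bundles}\label{sec:grass}

Let $E$ be a vector bundle of rank $n$ on $X$ and let $0\le r\le n$. We write $\Gr_r(E)$ for the $X$-scheme of rank $r$ subbundles of $E$, and $L$ for its tautological bundle. The next lemma comes from the stable cellularity of Grassmannians (compare \cite{DI}), which can be seen in the standard charts.

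\begin{lemma}\label{lem:grass}
The scheme $\Gr_r(E)$ is dualizable over $X$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:dual} we may assume that $E$ is trivial, and then by base change that $X=\Spec\ZZ$. For $I=\{l_1<\dots<l_r\}\subset\{1,\dots,n\}$, let $W_I\cong\Aff^{r(n-r)}$ be the chart of $\Gr_r(n)$ consisting of the row spaces of those $r\times n$ matrices $(x_{kl})$ whose columns in $I$ form the identity matrix. Order the sets $I$ lexicographically, and let $W_{<I}\subset W_{\le I}$ be the unions of the charts $W_J$ with $J<I$ and $J\le I$, respectively.

A point of $W_I$ lies in no earlier chart exactly when its matrix is in row echelon form, that is, when $x_{kl}=0$ for all $l<l_k$. These equations define a coordinate subspace $C_I\subset W_I$, of codimension $c$ say. Therefore
\[
W_{\le I}/W_{<I}\cong W_I/(W_I\smallsetminus C_I)\simeq\Aff^c/(\Aff^c\smallsetminus0).
\]
So $\Gr_r(n)_+$ is a finite iterated extension of invertible objects, and Lemma~\ref{lem:dual} applies.
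\end{proof}

\begin{definition}
The \emph{Euler class} of a rank $r$ bundle $F$ on a scheme $Y$ is $e(F)=q_r\circ[F]\in Q_r^0(Y)$. For $E$ as above we set
\[
c_r(E)=\tr_{\Gr_r(E)}^X\bigl(e(L)\bigr)\in Q_r^0(X).
\]
\end{definition}

These are the splitting maps of \cite{MP,Kle}, viewed as characteristic classes. Schwede \cite[Definition~1.1]{Sch23} defines Chern classes in equivariant bordism by the same formula. Note that $e(K\oplus\OO)=0$ for every bundle $K$ of rank $r-1$, because $q_r\circ i_r=0$.

\begin{proposition}\label{prop:chern}
The classes $c_r(E)$ have the following properties.
\begin{enumerate}
\item $c_n(E)=e(E)$.
\item $c_r(f^*E)=c_r(E)|_{X'}$ for every morphism $f\colon X'\to X$.
\item $c_r(E\oplus\OO)=c_r(E)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Parts (i) and (ii) follow from the corresponding parts of Proposition~\ref{prop:transfer}, since $\Gr_n(E)=X$ and Grassmann bundles commute with base change.

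In (iii) we may assume $r\ge1$, as both Grassmann bundles equal $X$ for $r=0$. Let $Y=\Gr_r(E\oplus\OO)$. Let $V\subset Y$ be the open subscheme where the projection $L\to E$ is injective on fibers, and let $U\subset Y$ be the open subscheme where the projection $L\to\OO$ is surjective. At a point outside $U$ the fiber of $L$ is contained in that of $E$, so $Y=U\cup V$.

A point of $V$ is the graph of a unique linear form on a rank $r$ subbundle of $E$. Thus $V$ is a vector bundle over $Z=\Gr_r(E)$. Its zero section $s\colon Z\to V$ is an equivalence in $\SH(X)$, and it pulls $L$ back to the tautological bundle of $Z$.

A point $L$ of $U$ determines the rank $r-1$ subbundle $K=\ker(L\to\OO)$ of $E$, and $L/K\subset(E/K)\oplus\OO$ is the graph of a unique map $\OO\to E/K$. Thus $U$ is a vector bundle over $\Gr_{r-1}(E)$. On its zero section $L=K\oplus\OO$, so $e(L)$ vanishes there. By homotopy invariance $e(L)|_U=0$.

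Excision now gives $c_r(E\oplus\OO)=\tr_Y^X(e(L))=\tr_Z^X(e(L)|_Z)=c_r(E)$.
\end{proof}

\section{Proof of the Theorem}\label{sec:proof}

By Proposition~\ref{prop:chern}(ii), the classes $c_r(\gamma_{n,N})$ are compatible as $N$ grows. The map $[\BGL_{n,+},Q_r]\to\lim_NQ_r^0(\Gr_n(N))$ is surjective by \ref{F4} and the Milnor sequence. So for $0\le r\le n$ we can choose maps $\phi_{n,r}\colon\BGL_{n,+}\to Q_r$ in $\SH(\ZZ)$ with
\begin{equation}\label{eq:phi}
\phi_{n,r}\circ[E]=c_r(E)
\end{equation}
for all $E=\gamma_{n,N}$. By naturality, \eqref{eq:phi} then holds for every rank $n$ subbundle $E$ of a trivial bundle. We take $\phi_{n,n}=q_n$, as Proposition~\ref{prop:chern}(i) allows. The other choices are arbitrary.

\begin{lemma}\label{lem:compact}
Let $r<n$. For every compact object $C\in\SH(\ZZ)$, the maps $\phi_{n,r}\circ i_n$ and $\phi_{n-1,r}$ induce the same homomorphism $[C,\BGL_{n-1,+}]\to[C,Q_r]$.
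\end{lemma}

\begin{proof}
Any map $C\to\BGL_{n-1,+}$ factors through $[\gamma]$, where $\gamma=\gamma_{n-1,N}$ for some $N$. Since $\gamma\oplus\OO$ is a subbundle of $\OO^{N+1}$, equation \eqref{eq:phi} and Proposition~\ref{prop:chern}(iii) give
\[
\phi_{n,r}\circ i_n\circ[\gamma]=c_r(\gamma\oplus\OO)=c_r(\gamma)=\phi_{n-1,r}\circ[\gamma].\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
First let $S=\Spec\ZZ$. We show by induction that
\[
\Phi_n=(\phi_{n,0},\dots,\phi_{n,n})\colon\BGL_{n,+}\longrightarrow\bigvee_{r=0}^nQ_r
\]
is an equivalence. The map $\Phi_0$ is the identity. For $n\ge1$ write $\Phi_n=(\Psi,q_n)$, where $\Psi$ consists of the components with $r<n$. By Lemma~\ref{lem:compact}, $\Psi i_n$ and the equivalence $\Phi_{n-1}$ induce the same map on $[C,-]$ for every compact $C$. Hence $\Psi i_n$ is an equivalence by \ref{F3}, and $\rho_n=(\Psi i_n)^{-1}\Psi$ is a retraction of $i_n$. Since $Q_n$ is the cofiber of $i_n$, the map
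\[
(\rho_n,q_n)\colon\BGL_{n,+}\longrightarrow\BGL_{n-1,+}\vee Q_n
\]
is an equivalence. Therefore so is $\Phi_n=(\Psi i_n\vee\id)\circ(\rho_n,q_n)$, which completes the induction.

Now put $\Theta_0=\id$ and $\Theta_m=(\Theta_{m-1}\rho_m,q_m)$. These maps are equivalences with last component $q_m$, and $\Theta_mi_m=(\Theta_{m-1},0)$. This proves the theorem over $\ZZ$.

For an arbitrary scheme $S$, apply pullback along $S\to\Spec\ZZ$. This functor preserves colimits and takes the bar construction of $\GL_m$ over $\ZZ$ to the one over $S$, compatibly in $m$. It therefore preserves $\BGL_{m,+}$, $i_m$, $Q_m$ and $q_m$, and it takes the $\Theta_m$ to the required equivalences in $\SH(S)$.
\end{proof}

\begin{remark}
The proof shows that $\Phi_n$ is an equivalence for every choice of the maps $\phi_{n,r}$. In particular it applies to the transfer maps of \cite{Kle}. On $\Gr_n(N)$ these transfer $e(L)$ from the scheme of decompositions $\gamma_{n,N}=L\oplus L'$. That scheme is an affine space bundle over $\Gr_r(\gamma_{n,N})$, so \eqref{eq:phi} holds by Proposition~\ref{prop:transfer}(iii) with $U=\emptyset$.
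\end{remark}

\begin{thebibliography}{May01}
\footnotesize

\bibitem[BG75]{BG} J.\,C. Becker and D.\,H. Gottlieb. The transfer map and fiber bundles. \emph{Topology} 14 (1975), 1--12.

\bibitem[DI05]{DI} D. Dugger and D.\,C. Isaksen. Motivic cell structures. \emph{Algebr. Geom. Topol.} 5 (2005), 615--652.

\bibitem[Dol62]{Dol} A. Dold. Decomposition theorems for $S(n)$-complexes. \emph{Ann. of Math.} 75 (1962), 8--16.

\bibitem[DP80]{DP} A. Dold and D. Puppe. Duality, trace, and transfer. In: \emph{Proceedings of the International Conference on Geometric Topology (Warsaw, 1978)}. PWN, 1980, 81--102.

\bibitem[Hoy14]{Hoy} M. Hoyois. A quadratic refinement of the Grothendieck--Lefschetz--Verdier trace formula. \emph{Algebr. Geom. Topol.} 14 (2014), 3603--3658.

\bibitem[JP20]{JP} R. Joshua and P. Pelaez. Additivity and double coset formulae for the motivic and \'etale Becker--Gottlieb transfer. arXiv:2007.02249.

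\bibitem[Kle18]{Kle} V. Kleen. A motivic Snaith decomposition. arXiv:1812.02352.

\bibitem[Lev18]{Lev} M. Levine. Motivic Euler characteristics and Witt-valued characteristic classes. arXiv:1806.10108.

\bibitem[May01]{May} J.\,P. May. The additivity of traces in triangulated categories. \emph{Adv. Math.} 163 (2001), 34--73.

\bibitem[MP89]{MP} S.\,A. Mitchell and S.\,B. Priddy. A double coset formula for Levi subgroups and splitting $\BGL_n$. In: \emph{Algebraic Topology (Arcata, 1986)}. Lecture Notes in Math. 1370. Springer, 1989, 325--334.

\bibitem[MV99]{MV} F. Morel and V. Voevodsky. $\Aff^1$-homotopy theory of schemes. \emph{Publ. Math. IH\'ES} 90 (1999), 45--143.

\bibitem[PS14]{PS} K. Ponto and M. Shulman. Traces in symmetric monoidal categories. \emph{Expo. Math.} 32 (2014), 248--273. arXiv:1107.6032.

\bibitem[Sch20]{Sch20} S. Schwede. Splittings of global Mackey functors and regularity of equivariant Euler classes. arXiv:2006.09435.

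\bibitem[Sch23]{Sch23} S. Schwede. Chern classes in equivariant bordism. arXiv:2303.12366.

\bibitem[Sna79]{Sna} V.\,P. Snaith. Algebraic cobordism and $K$-theory. \emph{Mem. Amer. Math. Soc.} 21 (1979), no.~221.

\end{thebibliography}
\end{document}
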